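\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{A short proof of the ground-set theorems for\\
set-pair systems and maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iarovikova, Kupavskii, Liu, Lobatskii and Shubin recently determined asymptotically the largest ground set of an intersecting set-pair system, and of a maximal intersecting $k$-uniform family. We give a short, self-contained proof of both theorems, with explicit error terms. It rests on one lemma, which shows that the permutation proof of Bollob\'as's inequality almost survives the deletion of first and last occurrences of elements.
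\end{abstract}

\section{Introduction}

All sets and families are finite. Pairs $(A_1,B_1),\dots,(A_m,B_m)$ form an \emph{intersecting set-pair system} (ISP) if $A_i\cap B_j=\varnothing$ holds exactly when $i=j$. The system is an $\mathrm{ISP}(a,b)$ if $|A_i|=a$ and $|B_i|=b$ for all $i$. Its \emph{ground set} is $V=\bigcup_i(A_i\cup B_i)$. Tuza~\cite{Tuza} asked for the maximum size $n(a,b)$ of the ground set of an $\mathrm{ISP}(a,b)$.

Tuza's construction is as follows. Let $1\le s\le a$ and $|X|=a+b-s$. Take the pairs $(S\cup P_S,\,X\setminus S)$ for $S\in\binom{X}{a-s}$, where the $P_S$ are pairwise disjoint $s$-sets outside $X$. This gives
\[
 n(a,b)\ge K(a,b):=\max_{1\le s\le a}s\binom{a+b-s}{b}.
\]

An intersecting family of $k$-sets is \emph{maximal} if no further $k$-set, even one using new elements, meets all its members. Erd\H{o}s and Lov\'asz~\cite{EL} asked for the maximum size $N(k)$ of the union of such a family, and showed that $N(k)>\frac12\binom{2k-2}{k-1}$.

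\paragraph{Previous results.}
Tuza~\cite{Tuza} determined $n(a,b)$ and $N(k)$ up to constant factors. Nagy and Patk\'os~\cite{NP} noted that $n(a,a)\ge 2\binom{2a-2}{a-1}=\frac{2a}{2a-1}K(a,a)$. Majumder~\cite{Maj} proved $N(k)\le(\frac32+o(1))\binom{2k-2}{k-1}$. Both problems were settled asymptotically by Iarovikova, Kupavskii, Liu, Lobatskii and Shubin~\cite[Theorems 2 and 6]{IKLLS}. They proved that $n(a,b)=(1+o(1))K(a,b)$ for $a\ge b\ge1$ and $a\to\infty$, and that $N(k)=(\frac12+o(1))\binom{2k-2}{k-1}$. We know of no other proof of either result.

We prove both results in the following stronger form. Logarithms are natural and all implied constants are absolute.

\begin{theorem}\label{thm:isp}
As $a\to\infty$, uniformly for $1\le b\le a$,
\[
 n(a,b)=\bigl(1+O(a^{-1/6})\bigr)K(a,b).
\]
For $b\ge a^{5/6}$ the relative error is $O(a^2b^{-3}\log^2a)$.
\end{theorem}

\begin{theorem}\label{thm:mif}
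As $k\to\infty$,
\[
 N(k)=\left(\frac12+O\Bigl(\frac{\log^3k}{k}\Bigr)\right)\binom{2k-2}{k-1}.
\]
\end{theorem}

For $a=b$ the relative error in Theorem~\ref{thm:isp} is $O(a^{-1}\log^2a)$. By the bound of Nagy and Patk\'os, this is optimal up to the logarithmic factor.

\paragraph{What is new.}
The main contribution is the simpler proof; the error terms come with it. The proof in~\cite{IKLLS} treats elements of small and large degree by different methods. It uses a random-sampling inequality, a tail bound deduced from it, an integration over the sampling rate, and a degree-weighted version of an inequality of Tuza, applied to a random subsystem. For $N(k)$ it also needs a weighted inequality for cross-intersecting families, proved by an induction with a long case analysis.

We need none of these tools. We delete first and last occurrences of elements, \emph{whatever their degree}, and run the permutation proof of Bollob\'as's inequality once. The events in that proof are no longer disjoint, but they overlap very little. The reason is a simple count: among the pairs within distance $D$ of a fixed pair, at most $2D$ delete an element from a cross-intersection with it. This gives Lemma~\ref{lem:key}, from which Theorem~\ref{thm:isp} follows in a few lines when $b$ is not much smaller than $a$. The remaining range follows from an old lemma of Tuza. For Theorem~\ref{thm:mif} we use Lemma~\ref{lem:key} again. The factor $\frac12$ appears because each element occurs in two distant pairs, and so can be deleted twice.

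\paragraph{What is borrowed.}
Nagy and Patk\'os~\cite[Section 3]{NP} delete first occurrences to obtain a skew system. A first/last rule under a random numbering, and the word ``free'', appear in~\cite[Lemma 8]{IKLLS}. Estimate~\eqref{eq:conflict} below is essentially~\cite[Lemma 9]{IKLLS}. The elementary estimates in Section~\ref{sec:small} also occur in~\cite[Section 4]{IKLLS}. Everything we use is proved here.

\paragraph{Notation and Bollob\'as's inequality.}
For $a\ge b\ge1$ write
\[
 r=a+b,\qquad C=\binom rb,\qquad K=K(a,b).
\]
Taking $s=1$ shows that $K\ge C/2$. We say that \emph{pair $i$ contains $v$} if $v\in A_i\cup B_i$, and then call $(v,i)$ an \emph{incidence}.

Order the ground set uniformly at random. Write $X\prec Y$ for the event that every element of $X$ precedes every element of $Y$. For disjoint $X$ and $Y$ this has probability $\binom{|X|+|Y|}{|X|}^{-1}$, and otherwise it is impossible. It is independent of the order induced on $X$. If $X\cap Y'$ and $X'\cap Y$ are both nonempty, then the events $X\prec Y$ and $X'\prec Y'$ are disjoint. Hence every ISP satisfies Bollob\'as's inequality~\cite{Bol,Kat}
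\begin{equation}\label{eq:bol}
 \sum_i\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1 .
\end{equation}
In particular, an $\mathrm{ISP}(a,b)$ has at most $C$ pairs.

\section{The key lemma}\label{sec:key}

In this section $a$ is large and $a^{5/6}\le b\le a$. Put
\[
 p=\frac ar,\qquad q=\frac br,\qquad
 t=\Bigl\lceil\frac{2\log r}{q}\Bigr\rceil,\qquad
 \delta=\frac{t^2}{b}=O\Bigl(\frac{a^2\log^2a}{b^3}\Bigr).
\]
Since $4\log r\le t=O(a^{1/6}\log a)$, we have $t\ge8$, $t^4\le b$ and $\delta=o(1)$. Since $q\le p\le e^{-q}$, we also have
\begin{equation}\label{eq:pq}
 p^t,\,q^t\le r^{-2},\qquad p,\,q\ge r^{-1}.
\end{equation}
For integers $|z|\le u/2$ we have $(u+z)!/u!=u^ze^{O(z^2/u)}$. Applying this with $u=r,a,b$ gives
\begin{equation}\label{eq:binom}
 \binom{r+x+y}{a+x}=C\,p^{-x}q^{-y}\,e^{O((x^2+y^2)/b)}
 \qquad\text{for integers } |x|,|y|\le t^2 .
\end{equation}

Fix an $\mathrm{ISP}(a,b)$, and define a metric on its indices by
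\[
 d(i,j)=\max\{|A_i\setminus A_j|,\ |B_i\setminus B_j|\}.
\]
Call $i$ and $j$ \emph{near} if $d(i,j)\le2t^2$. Call an incidence $(v,i)$ \emph{free} if
\begin{itemize}
 \item $v\in A_i$ and no pair $h<i$ near $i$ contains $v$, or
 \item $v\in B_i$ and no pair $h>i$ near $i$ contains $v$.
\end{itemize}
The restriction to near pairs in this definition is needed only for Theorem~\ref{thm:mif}.

\begin{lemma}\label{lem:key}
Let $M$ be a set of free incidences in which each element $v$ occurs at most $r^2$ times. Then $|M|\le(1+O(\delta))K$.
\end{lemma}

\begin{proof}
Let $s_i$ be the number of elements $v$ with $(v,i)\in M$. Delete any $\min\{s_i,t\}$ of these elements from pair $i$, and call the result $(A_i',B_i')$. Order $V$ uniformly at random, and let $E_i$ be the event $A_i'\prec B_i'$. We show that
\begin{equation}\label{eq:goal}
 s_i\le(1+O(\delta))\,K\,\PP(E_i)
 \qquad\text{and}\qquad
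 \sum_i\PP(E_i)\le1+O(\delta).
\end{equation}
Since $|M|=\sum_is_i$, this proves the lemma.

\medskip\noindent\textbf{The events are large.}
Suppose that $x$ elements were deleted from $A_i$ and $y$ from $B_i$. By~\eqref{eq:binom} and $q\le p$,
\[
 \frac{s_i}{\PP(E_i)}=s_i\binom{r-x-y}{a-x}
 \le(1+O(\delta))\,s_i\,C\,p^{\min\{s_i,t\}}.
\]
If $s_i\le t$, then~\eqref{eq:binom} gives $s_iCp^{s_i}=(1+O(\delta))\,s_i\binom{r-s_i}{b}\le(1+O(\delta))K$. If $s_i>t$, then $s_i\le r$ and~\eqref{eq:pq} give $s_iCp^t\le C/r\le K$. This proves the first half of~\eqref{eq:goal}.

\medskip\noindent\textbf{The events are almost disjoint.}
Write $i\to j$ if an element deleted from $A_i$ lies in $B_j$, or an element deleted from $B_i$ lies in $A_j$. If $i\ne j$ and neither $i\to j$ nor $j\to i$, then $A_i'\cap B_j'$ and $A_j'\cap B_i'$ are both still nonempty, so $E_i\cap E_j=\varnothing$. The Bonferroni inequality therefore gives
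\[
 1\ge\sum_j\PP(E_j)-\sum_{i<j}\PP(E_i\cap E_j)
 \ge\sum_j\PP(E_j)\Bigl(1-\sum_{i:\,i\to j}\PP(E_i\mid E_j)\Bigr).
\]
It remains to fix $j$ and show that the inner sum is $O(\delta)$. We split it in two.

\medskip\noindent\emph{Terms with $d(i,j)\le t^2$.}
Among these indices $i$, let $i_1<\dots<i_\ell$ be those for which an element deleted from $A_i$ lies in $B_j$. Let $v_h$ be such an element for $i_h$. The indices $i_1,\dots,i_\ell,j$ are pairwise near. As $(v_h,i_h)$ is free, we have $i_h<j$, and none of the pairs $i_1,\dots,i_{h-1}$ contains $v_h$. Hence $v_1,\dots,v_\ell$ are distinct elements of $B_j\setminus B_{i_1}$, and so
\[
 \ell\le t^2 .
\]

Let $i$ be one of these indices, and pick $w\in A_j\cap B_i$. Since $i<j$ and the two indices are near, neither $(w,i)$ nor $(w,j)$ is free. Thus $w\in A_j'\cap B_i'$. Put $X=A_i'\cup A_j'$. If $E_i$ and $E_j$ both occur, then $A_i'\prec\{w\}\prec B_j'$, and hence $X\prec B_j'$. The event $A_i'\prec\{w\}$ depends only on the order induced on $X$, so it is independent of $X\prec B_j'$. Therefore
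\begin{equation}\label{eq:conflict}
 \PP(E_i\cap E_j)\le\frac{\PP(X\prec B_j')}{|A_i'|+1}\le\frac{\PP(E_j)}{b-t}.
\end{equation}

The indices $i$ for which an element deleted from $B_i$ lies in $A_j$ are symmetric: interchange $A$ and $B$, and reverse both the numbering of the pairs and the order on $V$. So the terms with $d(i,j)\le t^2$ contribute at most $2t^2/(b-t)=O(\delta)$.

\medskip\noindent\emph{Terms with $d(i,j)>t^2$.}
Pair $j$ has $r$ elements, and each is deleted from at most $r^2$ pairs, so there are at most $r^3$ terms. Suppose that $|A_i\setminus A_j|>t^2$. Then $X=A_i'\cup A_j'$ has at least $a+t^2-2t$ elements. If $E_i$ and $E_j$ both occur, then $X\prec B_i'$ or $X\prec B_j'$, according as the last element of $X$ lies in $A_i'$ or in $A_j'$. Both $B_i'$ and $B_j'$ have at least $b-t$ elements. By~\eqref{eq:binom}, $t^4\le b$ and~\eqref{eq:pq},
\[
 \PP(E_i\cap E_j)\le2\binom{r+t^2-3t}{a+t^2-2t}^{-1}
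 =O\Bigl(\frac{p^{t(t-2)}q^{-t}}{C}\Bigr)
 =O\Bigl(\frac{r^{4-t}}{C}\Bigr).
\]
The case $|B_i\setminus B_j|>t^2$ is the same with $p$ and $q$ interchanged. Since $\PP(E_j)\ge1/C$ and $t\ge8$, these terms contribute $O(r^{7-t})=O(1/r)=O(\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:isp}}

The lower bound is Tuza's construction. For the upper bound, let $a$ be large and fix an $\mathrm{ISP}(a,b)$ with ground set $V$.

\subsection{The case $b\ge a^{5/6}$}

For $v\in V$, let $f(v)$ and $l(v)$ be the indices of the first and last pairs containing $v$. Put
\[
 M=\{(v,f(v)):v\in A_{f(v)}\}\ \cup\ \{(v,l(v)):v\in B_{l(v)}\}.
\]
This is a disjoint union, and all its members are free. Let $M^*$ be the corresponding set for the reversed numbering of the pairs. The first occurrence of $v$ is counted in $M$ if it is on the $A$-side, and in $M^*$ if it is on the $B$-side. For the last occurrence it is the other way round. Hence $|M|+|M^*|=2|V|$. Applying Lemma~\ref{lem:key} to both numberings gives
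\[
 |V|\le(1+O(\delta))K,
\]
where $\delta=O(a^2b^{-3}\log^2a)=O(a^{-1/2}\log^2a)=O(a^{-1/6})$.

\subsection{The case $b<a^{5/6}$}\label{sec:small}

Here the set $W=\bigcup_iB_i$ is negligible, by the following lemma of Tuza~\cite{Tuza}. We include its short proof; see~\cite{FFW} for the same argument for skew systems.

\begin{lemma}[Tuza]\label{lem:tuza}
An ISP with $|A_i|\le a$ and $|B_i|\le b$ for all $i$ satisfies $|\bigcup_iB_i|<\binom{a+b+1}{b}$.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial. Pass to a minimal subsystem with the same union $\bigcup_iB_i$. Then each $B_i$ has an element $u_i$ lying in no other $B_j$. Put $D_i=B_i\setminus\{u_i\}$, and choose a minimal index set $J$ with $\bigcup_{j\in J}D_j=\bigcup_iD_i$. Each $D_j$ with $j\in J$ has an element $u_j'$ lying in no other $D_i$ with $i\in J$.

For $i\in J$, obtain $A_i^*$ from $A_i$ by replacing every $u_j\in A_i$ with $j\in J$ by $u_j'$. Since $u_i\notin A_i$, we have $A_i^*\cap D_i=\varnothing$. For $j\in J\setminus\{i\}$, the set $A_i$ contains $u_j$ or an element of $D_j$, so $A_i^*$ meets $D_j$. Thus $(A_i^*,D_i)_{i\in J}$ is an ISP. By~\eqref{eq:bol} there are at most $\binom{a+b}{b}$ elements $u_i$, so induction gives
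\[
 \Bigl|\bigcup_iB_i\Bigr|<\binom{a+b}{b}+\binom{a+b}{b-1}=\binom{a+b+1}{b}.\qedhere
\]
\end{proof}

Thus $|W|<\frac{r+1}{a+1}C\le2C$. Put $x_i=|A_i\setminus W|$. The pairs $(A_i\cap W,B_i)$ form an ISP, so the definition of $K$ and~\eqref{eq:bol} give
\[
 |V\setminus W|\le\sum_ix_i\le K\sum_i\binom{r-x_i}{b}^{-1}\le K.
\]
Finally, take $s=\lfloor a/(2b)\rfloor\ge a/(4b)$ in the definition of $K$. Then
\[
 K\ge sC\prod_{j=1}^b\Bigl(1-\frac{s}{a+j}\Bigr)
 \ge sC\Bigl(1-\frac{sb}{a}\Bigr)\ge\frac{a}{8b}\,C.
\]
Hence $|V|\le K+2C\le(1+16b/a)K\le(1+16a^{-1/6})K$. This proves Theorem~\ref{thm:isp}.\qed

\section{Proof of Theorem~\ref{thm:mif}}

A \emph{transversal} of a family $\G$ is a set meeting all its members, and $\tau(\G)$ is the least size of a transversal. A transversal of size $\tau(\G)$ is contained in $\bigcup\G$.

\paragraph{Lower bound (Erd\H{o}s and Lov\'asz~\cite{EL}).}
Let $|X|=2k-2$, and take all $k$-subsets of $X$. For each partition of $X$ into two $(k-1)$-sets $S$ and $S'$, take a new element $z$ and add $S\cup\{z\}$ and $S'\cup\{z\}$. This family is intersecting, and its union has $2k-2+\frac12\binom{2k-2}{k-1}$ elements. A transversal with fewer than $k$ elements would have to be a $(k-1)$-subset $S$ of $X$, but $S$ misses $S'\cup\{z\}$. So $\tau=k$, and only finitely many $k$-sets meet all members. The family therefore extends to a maximal one.

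\paragraph{Reduction to an ISP (as in~\cite{Tuza,IKLLS}).}
Let $k$ be large and let $\F$ be a maximal intersecting family of $k$-sets. Then $\tau(\F)=k$, since a smaller transversal could be padded with new elements and added to $\F$. Let $\G=\{A_1,\dots,A_m\}$ be a minimal subfamily with $\tau(\G)=k$. Every member of $\F$ is a transversal of $\G$ of size $k$, so $\F$ and $\G$ have the same union $U$.

By minimality, $\G\setminus\{A_i\}$ has a transversal $B_i$ of size $k-1$. It misses $A_i$ because $\tau(\G)=k$. So the pairs $(A_i,B_i)$ form an $\mathrm{ISP}(k,k-1)$. In the notation of Section~\ref{sec:key},
\[
 r=2k-1,\qquad t=O(\log k),\qquad
 \delta=O\Bigl(\frac{\log^2k}{k}\Bigr),\qquad K=\binom{2k-2}{k-1}.
\]
The last equality holds because consecutive terms in the definition of $K$ have ratio $\frac{s+1}{s}\cdot\frac{k-s}{2k-1-s}\le1$.

Let $U_0$ be the set of elements of $U$ contained in at most $r^2$ pairs. Counting incidences gives
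\begin{equation}\label{eq:heavy}
 |U\setminus U_0|\le\frac{rm}{r^2}\le\frac Cr\le\frac{2K}{r}.
\end{equation}

\paragraph{Each element is free almost twice.}
Renumber the pairs uniformly at random, and let $M$ be the set of all free incidences $(v,g)$ with $v\in U_0$.

Fix $v\in U_0$, say $v\in A_i$. The set $A_i\setminus\{v\}$ is not a transversal of $\G$, so $A_i\cap A_j=\{v\}$ for some $j$. Then $d(i,j)\ge k-1$, and the balls of radius $k/3$ around $i$ and $j$ are disjoint. We apply the standard ball-growing argument in each of them. Put $L=\lfloor k/(6t^2)\rfloor$ and
\[
 I_h=\{g:\text{pair $g$ contains $v$ and }d(g,i)\le2t^2h\}
 \qquad(0\le h\le L).
\]
Since $|I_0|\ge1$ and $|I_L|\le r^2$, some $h<L$ satisfies $|I_h|/|I_{h+1}|\ge r^{-2/L}$.

Let $g\in I_h$. Every pair near $g$ that contains $v$ belongs to $I_{h+1}$. So $(v,g)$ is free if $g$ comes first in $I_{h+1}$ (when $v\in A_g$), or last in $I_{h+1}$ (when $v\in B_g$). This has probability $1/|I_{h+1}|$. Summing over $g\in I_h$, the expected number of free incidences $(v,g)$ with $d(g,i)\le k/3$ is at least $r^{-2/L}$. The same holds with $j$ in place of $i$.

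Lemma~\ref{lem:key} applies to $M$ for every numbering, so
\[
 2r^{-2/L}\,|U_0|\le\EE|M|\le(1+O(\delta))K.
\]
Here $r^{2/L}=1+O(k^{-1}\log^3k)$. Together with~\eqref{eq:heavy}, this gives
\[
 |U|\le\left(\frac12+O\Bigl(\frac{\log^3k}{k}\Bigr)\right)\binom{2k-2}{k-1},
\]
which proves Theorem~\ref{thm:mif}.\qed

\end{document}
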